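\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\case}[1]{\medskip\noindent #1.\quad}

\begin{document}
\title[Ising vectors and the extended $E_8$ diagram]
{Vertex operator algebras generated by Ising vectors and the
extended $E_8$ diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{17B68, 17B69, 20D08}

\begin{abstract}
Lam, Yamada and Yamauchi attached to each node of the extended $E_8$
diagram a vertex operator algebra (VOA) generated by two Ising
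vectors. We prove that their list is complete. In any complex VOA
$V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\vac$ and $V_1=0$, the
subalgebra generated by two Ising vectors is isomorphic to one of
these nine VOAs. Neither simplicity nor a positive definite form is
assumed. This settles the $4A$ case, which had been left open, and
removes the positivity hypothesis from the other cases. In particular,
such a subalgebra is determined by its Griess algebra. We also show
that this is false for an arbitrary number of generators: there are
two non-isomorphic simple unitary VOAs with $V_1=0$, both generated by
Ising vectors, whose Griess algebras are isomorphic.
\end{abstract}
\maketitle

\section{Introduction}

The $2A$-involutions of the Monster simple group can be read off from
small subalgebras of the Moonshine vertex operator algebra (VOA)
$V^\natural$ of \cite{flm}. A conformal vector $e$ which generates the
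simple Virasoro VOA $L(1/2,0)$ is called an Ising vector. Miyamoto
\cite{m1} associated an automorphism $\tau_e$ with every Ising vector,
and in $V^\natural$ these automorphisms are the $2A$-involutions. The
product of two of them lies in one of nine conjugacy classes \cite{c1},
which McKay \cite{McK} arranged on the extended $E_8$ diagram:
\begin{equation}\label{mckay}
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C&&&&\\
&&&&&&&&&&|&&&&\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B
\end{array}
\end{equation}

Lam, Yamada and Yamauchi \cite{lyy1,lyy2} realized this diagram inside
the lattice VOA $V_{\sqrt2E_8}$. For each node $nX$ they constructed a
coset subalgebra $U_{nX}$, generated by two Ising vectors $\hat e$ and
$\hat f$, whose Griess algebra is the one generated by a pair of axes
of type $nX$ in the Monstrous Griess algebra. This raises the converse
question, which is stated in \cite{dz,jz} and, in a variant form, in
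\cite[Topic 9.2]{griess}. Suppose that $V$ is a VOA of OZ type, that
is, $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\vac$ and $V_1=0$. Must the
subalgebra generated by two Ising vectors of $V$ be one of the
$U_{nX}$?

For Griess algebras the answer is known. Sakuma \cite{s} showed that
only the nine types occur when $V$ has a positive definite real form
(see also \cite{ipss}), and Hall, Rehren and Shpectorov \cite{hrs}
removed the positivity (see also \cite{fms}). For the VOAs themselves,
the $3A$ case is due to Miyamoto \cite{m2} and Sakuma and Yamauchi
\cite{sy}, the $3C$ and $5A$ cases to Zheng \cite{z}, and the other
cases except $4A$ to Jiao and Zheng \cite{jz}. These papers assume a
positive definite real form, and they decompose the Virasoro element
into conformal vectors of the unitary series. No such decomposition is
available in the $4A$ case, which is left open in \cite{jz}. Without
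positivity, Jiang, Lam and Yamauchi \cite{jly1,jly2} treated Ising
vectors of $\sigma$-type, that is, with $\tau_e=1$. This covers the
types $1A$, $2A$ and $2B$.

In this article we answer the question in full. We prove that for
\emph{any} two Ising vectors $e,f$ of \emph{any} complex VOA of OZ
type, the subalgebra generated by $e$ and $f$ is isomorphic to some
$U_{nX}$ by a map which sends $e$ to $\hat e$ and $f$ to $\hat f$
(Theorem \ref{main}). Simplicity and unitarity of this subalgebra are
thus consequences rather than hypotheses. We also find that it is
strongly generated by vectors of weights $2$ and $3$.

The main idea is to filter the subalgebra by the number of weight $2$
generators. The Ising relations become Lie algebra relations in the
associated graded space, and in all nine cases they force every triple
bracket to vanish. It follows that the weight $0$ and weight $2$
subspaces are no larger than expected. A trace estimate then excludes
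ideals which start in weight $3$ or more. We apply both steps to the
diagonal subalgebra of $V\times U_{nX}$. Two ingredients come from
\cite[Section 3]{jly1}: the use of a fusion product with a single
summand to control the action of an Ising vector, and the trace
estimate, which appears there for the $2A$ case. For $3A$, $4A$ and
$6A$ the estimate needs an additional quadratic relation, an analogue
of the relation $G_0^2=L_0-c/24$ in the Ramond algebra.

One would like the same rigidity for any number of generators. Indeed,
a simple VOA of OZ type generated by Ising vectors of $\sigma$-type is
determined by its Griess algebra \cite{jly1}, and \cite[Topic
9.1]{griess} asks how far the Griess algebra determines a VOA of OZ
type in general. We show that the $\sigma$-type hypothesis cannot be
dropped. Using six copies of $U_{2A}$, we construct two simple unitary
VOAs of OZ type which are generated by Ising vectors and have
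isomorphic Griess algebras, but have different characters (Theorem
\ref{counter}). Already for five Ising vectors, an isomorphism of
Griess algebras matching the generators need not extend to the VOAs
(Remark \ref{five}). We do not know whether it always extends for three
or four.

Let us fix some terminology. We write $Y(x,z)=\sum_n x_{(n)}z^{-n-1}$
and $Tx=x_{(-2)}\vac$. If $V$ is of OZ type, its Griess algebra is
$V_2$ with the commutative product $x\cdot y=x_{(1)}y$ and the
invariant form given by $x_{(3)}y=\la x,y\ra\vac$. For $x\in V_2$ we put
$o(x)=x_{(1)}$. The subalgebra of a VOA generated by a subset means the
vertex subalgebra. It may have its own Virasoro element.

The article is organized as follows. Section 2 recalls the facts we
need on Ising vectors and the nine Griess algebras. Section 3 studies
the filtration. In Section 4 we bound the lowest weight of an ideal and
prove the classification. Section 5 contains the counterexamples.

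\section{Ising vectors and the Norton--Sakuma algebras}\label{S2}

The following facts can be found in \cite{dmz,m1}. Let $e$ be an Ising
vector of a VOA $V$, let $\Vir(e)$ be the subalgebra it generates, and
put $L_n=e_{(n+1)}$. Then $V=V[0]\oplus V[1/2]\oplus V[1/16]$, where
$V[h]$ is a direct sum of copies of $L(1/2,h)$. A vector of $V[h]$ has
\emph{level} $j$ if its $L_0$-eigenvalue is $h+j$. A highest weight
vector $x$ of highest weight $h$ satisfies
\begin{equation}\label{null}
L_{-1}x=0\ \ (h=0),\quad
L_{-1}^2x=\tfrac43L_{-2}x\ \ (h=\tfrac12),\quad
L_{-1}^2x=\tfrac34L_{-2}x\ \ (h=\tfrac1{16}).
\end{equation}
The component operators of vectors in $V[0]$ preserve each $V[h]$.
Those of vectors in $V[1/2]$ interchange $V[0]$ and $V[1/2]$ and
preserve $V[1/16]$. The map $\tau_e$ which is $-1$ on $V[1/16]$ and $1$
on $V[0]\oplus V[1/2]$ is an automorphism of $V$. The map $\sigma_e$
which is $1$ on $V[0]$ and $-1$ on $V[1/2]$ is an automorphism of
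$V[0]\oplus V[1/2]$.

We call the idempotent $a=e/2$ an \emph{axis}. If $V$ is of OZ type and
$A$ is a subalgebra of the Griess algebra containing $a$, then
\[
A=\C a\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a),
\]
where $A_\lambda(a)$ is the $\lambda$-eigenspace of $o(a)$. The space
$A_\lambda(a)$ consists of highest weight vectors of highest weight
$2\lambda$.

We now list the nine Norton--Sakuma algebras (cf.\ \cite{c1,ipss}). The
algebra of type $nX$ has a basis consisting of $a_i$, $i\in\Z/n\Z$, and
those of $z,u,v,w$ which appear in its entry. All basis vectors except
$w$ are idempotents. The remaining products are obtained by the
substitutions $i\mapsto k\pm i$, which fix $z,u,v,w$. We write
$\Sigma=\sum_ia_i$ and denote the identity element by $\iota$. Our $w$
is $128$ times the vector of \cite{ipss}.

\case{$1A$} $\iota=a_0$.

\case{$2B$} $a_0\cdot a_1=0$, \ $\iota=\Sigma$.

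\case{$2A$} $a_0\cdot a_1=\frac18(a_0+a_1-z)$, \
$a_0\cdot z=\frac18(a_0+z-a_1)$, \ $\iota=\frac45(\Sigma+z)$.

\case{$3C$} $a_0\cdot a_1=\frac1{64}(a_0+a_1-a_2)$, \
$\iota=\frac{32}{33}\Sigma$.

\case{$3A$} $a_0\cdot a_1=\frac1{32}(2a_0+2a_1+a_2)-\frac{135}{2048}u$,
\ $a_0\cdot u=\frac19(2a_0-a_1-a_2)+\frac5{32}u$,

$\iota=\frac{16}{21}\Sigma+\frac9{14}u$.

\case{$4A$} $a_0\cdot a_1=\frac1{64}(3a_0+3a_1+a_2+a_3-3v)$, \
$a_0\cdot a_2=0$,

$a_0\cdot v=\frac1{16}(5a_0-2a_1-a_2-2a_3+3v)$, \
$\iota=\frac45\Sigma+\frac25v$.

\case{$4B$} $a_0\cdot a_1=\frac1{64}(a_0+a_1-a_2-a_3+z)$, \
$\iota=\frac45\Sigma+\frac35z$,

and $a_0,a_2,z$ span an algebra of type $2A$.

\case{$5A$} $a_0\cdot a_1=\frac1{128}(3a_0+3a_1-a_2-a_3-a_4+w)$,

$a_0\cdot a_2=\frac1{128}(3a_0+3a_2-a_1-a_3-a_4-w)$,

$a_0\cdot w=\frac7{32}(a_1-a_2-a_3+a_4+w)$, \
$w\cdot w=\frac{175}{32}\Sigma$, \ $\iota=\frac{32}{35}\Sigma$.

\case{$6A$}
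$a_0\cdot a_1=\frac1{64}(a_0+a_1-a_2-a_3-a_4-a_5+z)+\frac{45}{2048}u$,
\ $z\cdot u=0$,

$\iota=\frac23\Sigma+\frac12z+\frac38u$, the vectors $a_0,a_3,z$ span
an algebra of type $2A$,

and $a_0,a_2,a_4,u$ span an algebra of type $3A$.

\medskip
The next theorem is Sakuma's theorem \cite{s} in the form of
\cite[Theorem 1.2]{hrs}, which classifies Frobenius axial algebras with
two marked generators over any field of characteristic $0$.

\begin{theorem}[\cite{s,hrs}]\label{sakuma}
Let $e,f$ be Ising vectors of a VOA of OZ type. The subalgebra $A$ of
the Griess algebra generated by $e$ and $f$ is one of the nine algebras
above, with $a_0=e/2$ and $a_1=f/2$. The form $\la\,\cdot\,,\cdot\,\ra$
on $A$ depends only on the type.
\end{theorem}

The involution $\tau_{2a_i}$ sends $a_j$ to $a_{2i-j}$ and fixes
$z,u,v,w$. Hence every $a_i$ is an axis. So is $z$, since
$z=\sigma_{e}a_1$ in the $2A$ algebra. We have
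$a_j-a_{-j}\in A_{1/32}(a_0)$, and the list gives the following further
eigenvectors of $a_0$:
\begin{equation}\label{eigen}
\begin{aligned}
2A:&\quad a_1+z-\tfrac14a_0\in A_0,\qquad a_1-z\in A_{1/4},\\
3A:&\quad x_{3A}=u-\tfrac8{45}a_0-\tfrac{32}{45}(a_1+a_2)\in A_{1/4},\\
4A:&\quad x_{4A}=v-\tfrac13(a_0+a_2)-\tfrac23(a_1+a_3)\in A_{1/4},\\
5A:&\quad w-7p\in A_0,\qquad w+p\in A_{1/4},\qquad p=a_1-a_2-a_3+a_4.
\end{aligned}
\end{equation}
Direct multiplication also gives
\begin{equation}\label{squares}
x_{3A}\cdot x_{3A}=\tfrac{12}{25}a_0+\tfrac{28}{45}(\iota-a_0),\qquad
x_{4A}\cdot x_{4A}=\tfrac5{12}a_0+\tfrac5{12}(\iota-a_0).
\end{equation}

We use the following properties of the coset subalgebras.

\begin{theorem}[\cite{lyy1,lyy2}]\label{LYY}
For each node $nX$ of \eqref{mckay}, the subalgebra $U_{nX}$ of
$V_{\sqrt2E_8}$ is a unitary VOA of OZ type. It is generated by two
Ising vectors $\hat e$ and $\hat f$, and they generate a Griess algebra
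of type $nX$.
\end{theorem}

\section{A filtration of the subalgebra generated by two Ising
vectors}\label{S3}

Later we shall compare two VOAs inside their direct product, so we
allow such a product from the start. Throughout this section and in
Subsection \ref{ideals}, $V$ is either a VOA of OZ type or the direct
product of two of them, with componentwise operations. Thus $V$ has no
negative weights and $V_1=0$, but $V_0$ may be $2$-dimensional. We take
$e,f\in V_2$ whose components are Ising vectors, of the same type in
both factors. Let $A$ be the algebra they generate under $x_{(1)}y$.
By Theorem \ref{sakuma}, $A$ is a Norton--Sakuma algebra and
$x_{(3)}y\in\C\vac$ for $x,y\in A$. The facts of Section \ref{S2} hold
in $V$, because they hold in each factor. Let $W$ be the vertex
subalgebra of $V$ generated by $e$ and $f$. It contains $A$.

\begin{lemma}\label{unit}
Let $B$ be a subalgebra of $A$ which is generated by axes and has an
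identity $\iota_B$. On the vertex subalgebra generated by $B$, the
operator $2(\iota_B)_{(0)}$ equals $T$ and $2o(\iota_B)$ is the weight
operator.
\end{lemma}

\begin{proof}
For an axis $a\in B$ we have $\iota_B-a\in A_0(a)$. By \eqref{null},
$a_{(k)}(\iota_B-a)=0$ for all $k\ge0$, so the two vertex operators
commute. Hence $2(\iota_B)_{(0)}a=2a_{(0)}a=Ta$. The derivations
$2(\iota_B)_{(0)}$ and $T$ agree on generators, and so they agree
everywhere. The commutator formula now gives
$[2o(\iota_B),b_{(k)}]=(1-k)b_{(k)}$ for $b\in B$.
\end{proof}

Let $F_r$ be the span of the vectors
$x^1_{(k_1)}\cdots x^m_{(k_m)}\vac$ with $m\le r$, $x^i\in A$ and
$k_i\in\Z$. Then $W=\bigcup F_r$ and $TF_r\subset F_r$. By the iterate
formula, $(F_r)_{(k)}F_s\subset F_{r+s}$. Therefore
$\gr W=\bigoplus_r F_r/F_{r-1}$ is a vertex algebra, graded by weight
and generated by $A\subset F_1/F_0$. For $x,y\in A$ and $k\ge1$ we have
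$x_{(k)}y\in F_1$. Thus in $\gr W$
\begin{equation}\label{local}
x_{(k)}y=0\quad(k\ge1),\qquad x_{(0)}y=-y_{(0)}x.
\end{equation}

\subsection{Relations attached to an axis}

Let $a\in A$ be an axis and $L_m=2a_{(m+1)}$. For $x\in A_{1/4}(a)$ put
$x'=L_{-1}x$. The commutator formula reads
\begin{equation}\label{comm}
[L_m,x_{(k)}]=x'_{(m+k+1)}+\tfrac{m+1}2\,x_{(m+k)}.
\end{equation}

\begin{lemma}\label{channel}
Let $x\in A_{1/4}(a)$ and $y\in A_\lambda(a)$ with $\lambda=1/4$ or
$1/32$. Then $(a_{(0)}x)_{(1)}y\in F_2$, and modulo $F_2$
\[
(a_{(0)}x)_{(0)}y\equiv
\begin{cases}
0&\text{if }\lambda=1/4,\\
4a_{(0)}x_{(0)}y&\text{if }\lambda=1/32.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $h=2\lambda$ and $b_k=x_{(3-k)}y\in F_2$. This vector has weight
$k$, and $b_0\in\C\vac$, $b_1=0$, $b_2\in A$. By \eqref{comm},
\begin{equation}\label{rec}
x'_{(4-k)}y=(L_0-\tfrac12-h)b_k,\qquad
L_mb_k=(L_0+\tfrac m2-h)b_{k-m}\quad(m\ge1).
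\end{equation}
So we have to compute $L_0b_3$ and $L_0b_4$ modulo $F_2$. Denote by
$b_k^j$ the component of $b_k$ of level $j$.

Suppose $h=1/16$. Then $b_k\in V[1/16]$, and this space has no nonzero
vectors of weight less than $2$. In view of \eqref{null}, we can write
\[
b_3=b_3^0+L_{-1}c,\qquad b_4=b_4^0+L_{-1}c'+L_{-2}c''
\]
with highest weight vectors $c,c',c''$. On such vectors
$L_1L_{-1}=1/8$ and $L_2L_{-2}=1/2$. The level $0$ components of
$L_1b_3$, $L_1b_4$ and $L_2b_4$ in \eqref{rec} give $c=4b_2$,
$c'=4b_3^0$ and $c''=2b_2$. Hence $L_0b_3\in F_2$. Since
$L_{-1}^2b_2=\frac34L_{-2}b_2\in F_2$, we also get
$L_0b_4\equiv4L_{-1}b_3^0\equiv4L_{-1}b_3$.

Suppose $h=1/2$. Then $b_k\in V[0]$. There are no vectors of level $1$
in $V[0]$ and none of weight $1$ in $V$. Hence
\[
b_3=b_3^0+b_3^3,\qquad b_4=b_4^0+L_{-2}c+b_4^4
\]
with a highest weight vector $c$. The level $0$ component of $L_2b_4$
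gives $c=2b_2^0\in A$. In each factor of $V$, the vector $b_k^k$ lies
in $\Vir(2a)$, where a vector of positive weight is determined by its
images under the $L_m$ with $m\ge1$. So \eqref{rec} determines $b_k^k$
recursively from $b_0\in\C\vac$, in the same way in both factors.
Therefore $b_k^k\in\Vir(2a)$. The part of $\Vir(2a)$ of weight at most
$4$ lies in $F_2$, and so $L_0b_3$ and $L_0b_4$ lie in $F_2$.
\end{proof}

\begin{lemma}\label{higher}
In $\gr W$ we have $x_{(k)}y_{(0)}y'=0$ for all $x,y,y'\in A$ and
$k\ge1$.
\end{lemma}

\begin{proof}
Denote this element by $t_k(x,y,y')$. It has weight $4-k$, so $t_k=0$
for $k=3$ and for $k\ge5$. By \eqref{local} and the commutator formula,
$t_k(x,y,y')=(x_{(0)}y)_{(k)}y'$ for $k\ge1$. Suppose that $k\ge1$ is
maximal with $t_k\ne0$. Skew symmetry gives
\[
t_k(x,y,y')=(-1)^{k+1}t_k(y',x,y).
\]
Applying this three times shows that $k$ is odd. So $k=1$, and $t=t_1$
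is invariant under cyclic permutations. By \eqref{local} it is
alternating.

Let $a$ be an axis. If $y\in\C a+A_0(a)$, then $a_{(0)}y=0$ in $\gr W$,
so $t(a,y,y')=0=t(a,y',y)$ for all $y'$. Together with Lemma
\ref{channel}, this shows that $t(a,y,y')=0$ whenever $y$ is fixed by
$\tau_{2a}$. In particular,
\[
t(a_i,a_j,a_l)=-t(a_i,a_{2i-j},a_l)\qquad(i,j,l\in\Z).
\]
Given three distinct integers, reflect in the middle one an outer one
which is nearest to it. This reduces the difference between the largest
and the smallest. After finitely many steps two of them coincide, so
$t(a_i,a_j,a_l)=0$. The other basis vectors of $A$ are fixed by every
$\tau_{2a_i}$, and there are at most two of them. Hence $t=0$, a
contradiction.
\end{proof}

We write $[x,y]=x_{(0)}y$ in $\gr W$. By \eqref{local}, Lemma
\ref{higher} and skew symmetry, this bracket is antisymmetric on
$A\times A$ and between $A$ and $[A,A]$. It satisfies the Jacobi
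identity on $A\times A\times A$. For every axis $a$, and every $B$ as
in Lemma \ref{unit}, we have
\begin{enumerate}
\item[(R0)] $[a,A_0(a)]=0$ and $[\iota_B,B]=0$;
\item[(R1)] $[a,[a,x]]=0$ for $x\in A$;
\item[(R2)] $[[a,x],y]=0$ for $x,y\in A_{1/4}(a)$;
\item[(R3)] $[[a,x],y]=4[a,[x,y]]$ for $x\in A_{1/4}(a)$ and
$y\in A_{1/32}(a)$.
\end{enumerate}
Indeed, (R0) and (R1) follow from \eqref{null} and Lemma \ref{unit},
while (R2) and (R3) restate Lemma \ref{channel}.

\subsection{Triple brackets}

\begin{proposition}\label{triple}
In $\gr W$ we have $[A,[A,A]]=0$.
\end{proposition}

\begin{proof}
By (R0) and the Jacobi identity, a triple bracket containing $\iota$
vanishes. We write $\equiv$ for congruence modulo $\C\iota$. By (R1), a
triple bracket of axes vanishes unless the three axes are distinct. We
use only (R0)--(R3), so each identity we derive remains true after a
substitution $i\mapsto k\pm i$. By (R0), the argument for a given type
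also applies to a subalgebra of that type inside a larger $A$.

\case{$1A$, $2B$, $2A$ and $3C$ cases} Here $A$ is spanned by $\iota$,
$a_0$ and $a_1$, so there is nothing more to prove. For later use we
note that in the $2A$ case (R0) gives
\begin{equation}\label{2A}
[a_0,a_1]=[z,a_0]=-[z,a_1].
\end{equation}

\case{$3A$ case} The algebra is spanned by $\iota$ and the $a_i$. We
have $x_{3A}\equiv\lambda a_0+\mu(a_1+a_2)$ with $\mu\ne0$. Now (R2)
with $x=y=x_{3A}$ gives $[[a_0,a_1],a_2]=[[a_2,a_0],a_1]$. So the three
terms of the Jacobi identity for $a_0,a_1,a_2$ are equal, and they
vanish.

\case{$4A$ case} The algebra is spanned by $\iota$ and the $a_i$, and
$[a_i,a_{i+2}]=0$ by (R0). Thus the triple brackets are spanned by
\[
p_i=[[a_i,a_{i+1}],a_{i-1}]=[[a_i,a_{i-1}],a_{i+1}].
\]
We have $-3x_{4A}\equiv7(a_0+a_2)+8(a_1+a_3)$. So (R2) gives
\[
0=[[a_0,a_1+a_3],\,7(a_0+a_2)+8(a_1+a_3)]=16p_0-7(p_1+p_3).
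\]
The system $16p_i=7(p_{i-1}+p_{i+1})$ has only the zero solution.

\case{$4B$ case} The algebra is spanned by $\iota$ and the $a_i$. Put
$\xi=[a_0,a_2]$. By the $2A$ case, $\xi$ commutes with $a_0$, $a_2$ and
$z$. It also commutes with $\iota$, hence with $a_1+a_3$. By \eqref{2A}
and (R2) for the axis $z$, it commutes with $a_1-a_3$. So $[\xi,A]=0$.
The relation $[a_0,\iota]=0$ reads $[a_0,a_1+a_3]=-\xi/4$, and taking
the bracket with $a_1$ gives $[[a_0,a_3],a_1]=0$. Up to substitutions,
we have now covered all triple brackets.

\case{$5A$ case} Let $\zeta=e^{2\pi\sqrt{-1}/5}$ and let $\chi$ be the
quadratic character modulo $5$. Put $X_j=\frac15\sum_k\zeta^{-jk}a_k$
for $1\le j\le4$, and put $H=w/\sqrt5$ and $q=\sum\chi(j)X_j$. Then
$a_0\equiv\sum X_j$ and $p=\sqrt5\,q$. Give $X_j$ the degree
$j\in\Z/5\Z$ and $H$ the degree $0$. Because of the substitution
$i\mapsto i+1$, each homogeneous component of a relation is again a
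relation. The automorphism $a_i\mapsto a_{2i}$, $w\mapsto-w$ of $A$
permutes the nonzero degrees transitively. So it suffices to treat the
degrees $0$ and $1$.

We have $[a_0,q]=2\sum_{m\ne0}\chi(m)[X_{2m},X_{4m}]$. By \eqref{eigen}
and (R0), $[a_0,H]=7[a_0,q]$, that is,
\begin{equation}\label{5A}
[X_m,H]=14\chi(m)[X_{2m},X_{4m}].
\end{equation}
Hence every triple bracket is a combination of the elements
$\la jkl\ra=[X_j,[X_k,X_l]]$. Relation (R1) says that
$\sum_{j+k=m}\la jkl\ra=0$ for all $m$ and $l$.

In degree $0$, the choice $(m,l)=(4,1)$ and its multiples give
\[
\la113\ra=\la221\ra=\la442\ra=\la334\ra=:\gamma.
\]
In degree $1$ put $\delta=\la123\ra$. The choices $(m,l)=(4,2)$,
$(0,1)$, $(2,4)$ and the Jacobi identity give
\[
\la312\ra=\delta,\qquad\la231\ra=-2\delta,\qquad
\la114\ra=\la443\ra=-3\delta.
\]
So $\gamma$ and $\delta$ span the triple brackets of these two degrees.
Now (R2) with $x=y=H+q$ gives $[H+q,[a_0,q]]=0$. The component of
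degree $0$ is $-8\gamma$. The component of degree $1$ is
\[
2[H,[X_2,X_4]]+2\bigl(-\la443\ra+\la312\ra-\la231\ra\bigr).
\]
By \eqref{5A}, $[H,[X_2,X_4]]=-14\la443\ra-14\la231\ra=70\delta$. So
this component equals $152\delta$, and $\gamma=\delta=0$.

\case{$6A$ case} The algebra is spanned by $\iota$, $z$ and the $a_i$.
Put $\xi_i=[z,a_i]$. By the $2A$ case,
$\xi_i=[a_i,a_{i+3}]=-\xi_{i+3}$, and $\xi_i$ commutes with $z$, $a_i$
and $a_{i+3}$. By (R2) for the axis $z$,
$[\xi_i,a_j]=[\xi_i,a_{j+3}]$.

Let $B$ be the $3A$ algebra spanned by $a_0,a_2,a_4,u$, and let
$x_B=u-\frac8{45}a_0-\frac{32}{45}(a_2+a_4)$. The relation
$[a_0,\iota_B]=0$ gives $[a_0,u]=-\frac{32}{27}[a_0,a_2+a_4]$. Then
$[a_0,\iota]=0$ becomes
\begin{equation}\label{6A}
[a_0,\,3(a_1+a_5)+a_2+a_4]=-\tfrac34\xi_0.
\end{equation}

We first treat the brackets containing $z$. From $[\xi_0,\iota]=0$ we
get $[\xi_0,u]=-\frac{32}9[\xi_0,a_2+a_4]$. Since
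$[a_0,a_3-z]=2\xi_0$, relation (R2) with $x=a_3-z$ and $y=x_B$ gives
$[\xi_0,u]=\frac{32}{45}[\xi_0,a_2+a_4]$. Hence $[\xi_0,a_2+a_4]=0$,
and we may put
\[
\beta_i=[\xi_i,a_{i+2}]=-[\xi_i,a_{i-2}].
\]
Clearly $\beta_{i+3}=-\beta_i$. The bracket of \eqref{6A} with $z$
gives $[a_0,\xi_2+\xi_4]=0$, that is, $\beta_2=\beta_4$. Thus
$\beta_i=(-1)^i\beta$ with $\beta=\beta_0$, and every triple bracket
containing $z$ is a multiple of $\beta$. The substitution
$i\mapsto k\pm i$ multiplies $\beta$ by $\pm(-1)^k$.

Now write $\la ijk\ra=[a_i,[a_j,a_k]]$. We have
$[z,[a_0,a_2+a_4]]=0$ by the above, and $[a_0,x_B]$ is a nonzero
multiple of $[a_0,a_2+a_4]$. So (R2) with $x=x_B$ and $y=a_3-z$ gives
$\la302\ra+\la304\ra=0$. By the Jacobi identity,
$\la032\ra+\la034\ra=0$. Relation (R3) with $x=a_3-z$ and $y=a_2-a_4$
reads
\[
2[\xi_0,a_2-a_4]=4\bigl(\la032\ra-\la034\ra\bigr)-4[a_0,\xi_2-\xi_4],
\]
that is, $4\beta=8\la032\ra-8\beta$. Therefore
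\[
\la032\ra=\tfrac32\beta,\qquad\la302\ra=\tfrac12\beta,\qquad
\la205\ra=\tfrac32\beta,\qquad\la104\ra=-\tfrac12\beta.
\]
The second value follows from the Jacobi identity. The last two follow
from the first two by $i\mapsto2-i$ and $i\mapsto i-2$, respectively.

Next take the bracket of \eqref{6A} with $a_2$. Since $\la204\ra=0$ by
the $3A$ case, we get $3\la201\ra+3\la205\ra=\frac34\beta$. Using
$i\mapsto2-i$, $i\mapsto i-1$ and the Jacobi identity, we obtain
\[
\la201\ra=-\tfrac54\beta,\qquad\la021\ra=\tfrac54\beta,\qquad
\la105\ra=-\tfrac54\beta,\qquad\la102\ra=-\tfrac52\beta.
\]
Three distinct elements of $\Z/6\Z$ have the same parity, or contain a
pair $\{i,i+3\}$, or are consecutive. So all triple brackets are
multiples of $\beta$. Finally, the bracket of \eqref{6A} with $a_1$ is
\[
3\la105\ra+\la102\ra+\la104\ra=-\tfrac34\beta.
\]
The left hand side is $-\frac{27}4\beta$. Hence $\beta=0$.
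\end{proof}

\begin{proposition}\label{span}
The vertex algebra $W$ is strongly generated by $A$ and the vectors
$x_{(0)}y$ with $x,y\in A$. In particular, $W_0=\C\vac$ and $W_2=A$.
\end{proposition}

\begin{proof}
In $\gr W$ we have $[x_{(k)},y_{(l)}]=[x,y]_{(k+l)}$ for $x,y\in A$. By
Lemma \ref{higher} and Proposition \ref{triple}, the operators
$[x,y]_{(k)}$ commute with all component operators of $A$. Moving the
operators with nonnegative index to the right, we see that $\gr W$ is
spanned by monomials in the $x_{(k)}$ and $[x,y]_{(k)}$ with $k<0$,
applied to $\vac$. The same holds in $W$ by induction on the
filtration. These generators have weights $2$ and $3$, which gives the
last assertion.
\end{proof}

\section{Ideals and the coset subalgebras $U_{nX}$}\label{S4}

\subsection{The lowest weight of an ideal}\label{ideals}

We keep the notation of Section \ref{S3}. Let $J$ be a nonzero graded
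ideal of $W$, let $n$ be its lowest weight, and put $M=J_n$. Every
component operator which lowers the weight annihilates $M$. So for each
axis $a$, the space $M$ consists of highest weight vectors for
$\Vir(2a)$. In particular, $o(a)$ is semisimple on $M$ with eigenvalues
in $\{0,1/4,1/32\}$. If $x\in A_{1/4}(a)$, then $o(x)$ interchanges the
first two eigenspaces and preserves the third.

\begin{lemma}\label{ramond}
Let $x\in A_{1/4}(a)$, and write $x\cdot x=\lambda a+x^0$ with
$x^0\in A_0(a)$. On the $1/32$-eigenspace of $o(a)$ in $M$,
\[
o(x)^2=\tfrac14o(x^0)-\tfrac{\lambda}{128}.
\]
\end{lemma}

\begin{proof}
Let $m$ lie in this eigenspace, and let $L_k$ and $x'$ be as in
\eqref{comm}. We compute $x'_{(3)}x_{(0)}m$ in two ways. By
\eqref{comm}, $x'_{(2)}=[L_0,o(x)]-\frac12o(x)$. So
\begin{equation}\label{zero}
x'_{(2)}=-\tfrac12o(x)\quad\text{on the eigenspace.}
\end{equation}

The vector $x_{(0)}m$ lies in $J_{n+1}\cap V[1/16]$, so it has
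components of levels $0$ and $1$ only. By \eqref{comm} and
\eqref{zero}, $L_1x_{(0)}m=\frac12o(x)m$. Its component of level $1$ is
therefore $4L_{-1}o(x)m$. Since
$x'_{(3)}=[L_0,x_{(2)}]-\frac12x_{(2)}$ and $x_{(2)}x_{(0)}m$ again
lies in the eigenspace, we get
\[
x'_{(3)}x_{(0)}m=-4x_{(2)}L_{-1}o(x)m-\tfrac12x_{(2)}x_{(0)}m.
\]
On the eigenspace, $x_{(2)}L_{-1}=-x'_{(2)}=\frac12o(x)$. Skew symmetry
gives $x_{(0)}x=\frac12T(x\cdot x)$, whence
$[x_{(2)},x_{(0)}]=o(x\cdot x)$. Thus
\begin{equation}\label{first}
x'_{(3)}x_{(0)}m=-2o(x)^2m-\tfrac12o(x\cdot x)m.
\end{equation}

On the other hand, $x'_{(3)}m=0$, and $[x'_{(2)},x_{(1)}]m=0$ by
\eqref{zero}. The commutator formula and $x'_{(3)}x\in V_1=0$ give
\[
x'_{(3)}x_{(0)}m=\bigl([x'_{(3)},x_{(0)}]-[x'_{(2)},x_{(1)}]\bigr)m
=\bigl((x'_{(1)}x)_{(2)}+2(x'_{(2)}x)_{(1)}\bigr)m.
\]
By \eqref{rec}, $x'_{(2)}x=\lambda a-x^0$ and
$x'_{(1)}x=\lambda Ta-\frac12Tx^0$. Since $(Ty)_{(2)}=-2o(y)$ for
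$y\in A$, the last expression equals $-o(x^0)m$. Comparing with
\eqref{first} proves the lemma.
\end{proof}

\begin{proposition}\label{noideal}
Every nonzero graded ideal of $W$ has lowest weight at most $2$.
\end{proposition}

\begin{proof}
For $y\in A$, let $\mu(y)$ be the trace of $o(y)$ on $M$ divided by
$\dim M$. Then $\mu(\iota)=n/2$ by Lemma \ref{unit}, and
$0\le\mu(a)\le1/4$ for every axis $a$.

In the cases $1A$, $2B$, $2A$, $3C$, $4B$ and $5A$, the identity
$\iota$ is a combination of axes with positive coefficients whose sum
is at most $32/7$. Hence $n\le16/7$.

For the other cases, let $B\subset A$ be a subalgebra of type $3A$ or
$4A$ spanned by basis vectors of $A$. We use the notation of Section
\ref{S2} inside $B$, and put $x=x_{3A}$ or $x_{4A}$. Then
\[
\iota_B=
\begin{cases}
\frac{92}{105}a_0+\frac{128}{105}(a_1+a_2)+\frac9{14}x&(3A),\\[3pt]
\frac{14}{15}(a_0+a_2)+\frac{16}{15}(a_1+a_3)+\frac25x&(4A).
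\end{cases}
\]
By Lemma \ref{unit}, $o(\iota_B)$ commutes with $o(b)$ for all
$b\in B$. Let $M'$ be a generalized eigenspace of $2o(\iota_B)$ in $M$,
with eigenvalue $\nu$. The trace of $o(x)$ on $M'$ equals its trace on
the $1/32$-eigenspace of $o(a_0)$ in $M'$. By Lemma \ref{ramond} and
\eqref{squares}, the square of each eigenvalue of $o(x)$ on that space
is
\[
\tfrac7{90}\nu-\tfrac{31}{3600}\quad(3A),\qquad
\tfrac5{96}\nu-\tfrac5{768}\quad(4A).
\]
Taking the trace of $2o(\iota_B)$ on $M'$, we obtain
\[
|\nu|\le\tfrac{58}{35}+\tfrac97\sqrt{\tfrac7{90}|\nu|+\tfrac{31}{3600}}
\quad(3A),\qquad
|\nu|\le2+\tfrac45\sqrt{\tfrac5{96}|\nu|+\tfrac5{768}}\quad(4A).
\]
In both inequalities the right hand side divided by $|\nu|$ is
decreasing in $|\nu|$. The first one fails at $|\nu|=9/4$, where its
right hand side is less than $31/14$. The second one fails at
$|\nu|=3$. So $|\nu|<9/4$ for type $3A$ and $|\nu|<3$ for type $4A$.
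When $B=A$ we have $\nu=n$, which settles these two cases.

In the $6A$ case let $B$ be spanned by $a_0,a_2,a_4,u$. Then
\[
\iota=\tfrac7{12}\iota_B+\tfrac29(a_0+a_2+a_4)+\tfrac23(a_1+a_3+a_5)
+\tfrac12z,
\]
and $|\mu(\iota_B)|<9/8$ by the above. Hence
$n<\frac{21}{16}+\frac{19}{12}=\frac{139}{48}<3$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $V$ be a VOA of OZ type over $\C$, and let $e,f$ be Ising vectors
of $V$. Let $nX$ be the type of the Griess algebra which they generate.
Then the subalgebra of $V$ generated by $e$ and $f$ is isomorphic to
$U_{nX}$, by an isomorphism sending $e$ to $\hat e$ and $f$ to
$\hat f$. In particular, it is simple and unitary. It is strongly
generated by vectors of weights $2$ and $3$.
\end{theorem}

\begin{proof}
By Theorems \ref{sakuma} and \ref{LYY}, the vectors $(e,\hat e)$ and
$(f,\hat f)$ of $V\times U_{nX}$ satisfy the assumptions of Section
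\ref{S3}. Let $W$ be the vertex subalgebra they generate. The two
projections map $W$ onto the subalgebra generated by $e,f$ and onto
$U_{nX}$, respectively.

By Proposition \ref{span}, $W_0=\C(\vac,\vac)$ and $W_2$ is the graph
of the isomorphism between the two Norton--Sakuma algebras. Also
$W_1=0$. So each projection is injective in weights at most $2$. Its
kernel is a graded ideal, and it vanishes by Proposition
\ref{noideal}. Both projections are therefore isomorphisms. They
respect the Virasoro elements $2\iota$ given by Lemma \ref{unit}. The
remaining assertions follow from Theorem \ref{LYY} and Proposition
\ref{span}.
\end{proof}

In the $4A$ case, that is, when $\la e,f\ra=1/2^7$, the subalgebra is
thus the orbifold $V_{\mathcal N}^+$ of the rank two lattice VOA
described in \cite[Section 3.4]{lyy2}.

\begin{remark}
The hypothesis $V_1=0$ cannot be dropped. In $V_{\sqrt2E_8}$, replace
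the automorphism $\sigma$ of \cite{lyy1} by $\exp(h(0))$ for an
arbitrary $h\in\C\otimes E_8$. The inner product of the Ising vectors
$\hat e$ and $\exp(h(0))\hat e$ is a nonconstant continuous function of
$h$, so it takes infinitely many values.
\end{remark}

\section{VOAs generated by more than two Ising vectors}\label{S5}

We use the standard notation for lattice VOAs \cite{flm}. For a
positive definite even lattice $K$, let $\theta$ be the standard lift
of $-1$ to $V_K$ and $V_K^+$ its fixed point subalgebra. Put
$x_\beta=e^\beta+\theta e^\beta$. If $\la\beta,\beta\ra=4$, then
\[
\omega^\pm_\beta=\tfrac1{16}\beta(-1)^2\vac\pm\tfrac14x_\beta
\]
are Ising vectors of $V_K^+$ \cite{dmz}. The following lemma is a
routine consequence of the theory of $M(1)^+$.

\begin{lemma}\label{generate}
Suppose that $K$ has rank at least $2$ and is spanned by a set $S$ of
vectors of norm $4$. Suppose also that $S$ is not a union of two
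nonempty mutually orthogonal subsets. Then $V_K^+$ is generated by the
$\omega_\beta^\pm$ with $\beta\in S$.
\end{lemma}

\begin{proof}
Let $Z$ be the subalgebra they generate, and abbreviate
$h(-1)h'(-1)\vac$ to $hh'$. Then $\beta\beta$ and $x_\beta$ lie in $Z$
for $\beta\in S$. We have
\[
(\beta\beta)\cdot(\beta'\beta'')=2\la\beta,\beta'\ra\beta\beta''
+2\la\beta,\beta''\ra\beta\beta'.
\]
Induction along chains of non-orthogonal elements of $S$ shows that $Z$
contains all $hh'$.

Let $h,h'$ be orthonormal. Applying $(hh)_{(0)}$ and $(h'h')_{(0)}$ to
$hh'$ gives all $h(-k)h'(-l)\vac$ with $k,l\ge1$. The same argument for
the pair $(h\pm h')/\sqrt2$ gives
$h(-k)h(-l)\vac-h'(-k)h'(-l)\vac\in Z$. Moreover,
\[
(hh')_{(1)}h(-k)h'(-l)\vac=l\,h(-k)h(-l)\vac+k\,h'(-k)h'(-l)\vac.
\]
So $Z$ contains all quadratic vectors. Their normally ordered products
span $M(1)^+$.

As an $M(1)^+$-module, $V_K^+$ is a direct sum of pairwise inequivalent
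irreducible modules, indexed by the pairs $\pm\beta$ in $K$ \cite{dn}.
Hence $Z$ is the sum of those indexed by a symmetric subset of $K$
containing $S$. This subset is closed under addition, because
$Y(x_\beta,z)x_{\beta'}$ has a nonzero component of index
$\pm(\beta+\beta')$. Thus $Z=V_K^+$.
\end{proof}

\subsection{A lattice of rank $50$}

Let $E^1,\dots,E^6$ be mutually orthogonal copies of $\sqrt2E_8$.
Choose $\mu_j\in E^j$ of norm $4$, and let $P^j\cong\sqrt2E_7$ be its
orthogonal complement in $E^j$. Let $\rho_1,\rho_2,\rho_3$ be roots
with sum $0$ in a further orthogonal copy of $A_2$. Put
\[
\gamma_i=\rho_i+\tfrac12(\mu_{2i-1}+\mu_{2i}),\qquad
K=\sum_{j=1}^6\Z\mu_j+\sum_{i=1}^3\Z\gamma_i,\qquad
N=K+\sum_{j=1}^6E^j.
\]
We have $\la\gamma_i,\gamma_i\ra=4$, and $\la\gamma_i,\gamma_k\ra=-1$
for $i\ne k$. Inner products in $E^j$ are even. Hence $N$ is an even
lattice.

\begin{lemma}\label{short}
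The lattice $N$ has minimum norm $4$. Its vectors of norm $4$ form a
disjoint union $S_1\cup S_2\cup S_3$, where $S_i$ consists of the
vectors of norm $4$ in $E^{2i-1}$ and in $E^{2i}$ together with
$\pm\rho_i+\frac12(\pm\mu_{2i-1}\pm\mu_{2i})$. If $\beta\in S_i$ and
$\beta'\in S_k$ with $i\ne k$, then $|\la\beta,\beta'\ra|\le1$.
\end{lemma}

\begin{proof}
The coset $\mu_j/2+E^j$ has minimum norm $1$, attained only at
$\pm\mu_j/2$. So a vector in $\sum c_i\gamma_i+\sum E^j$ has norm at
least the norm of $\rho=\sum c_i\rho_i$ plus twice the number of odd
$c_i$. Since $2(\gamma_1+\gamma_2+\gamma_3)=\sum\mu_j$, we may change
$(c_1,c_2,c_3)$ by multiples of $(2,2,2)$.

If $\rho=0$, then either the vector lies in $\sum E^j$, or all $c_i$
are odd and its norm is at least $6$. If $\rho=\pm\rho_i$, then either
the vector lies in $\pm\gamma_i+\sum E^j$, or two of the coefficients
are odd and its norm is at least $6$. In all other cases $\rho$ has
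norm at least $6$. This gives the description of the shortest vectors,
and the last assertion follows from it.
\end{proof}

Put $P=\sum P^j$. We have $|E^j/(\Z\mu_j+P^j)|=2$, and
$N/(K\oplus P)\cong\Z_2^6$. We index these cosets by the subsets
$I\subset\{1,\dots,6\}$. The coset indexed by $I$ projects onto
$K+\mu_I/2$ in $\mathbb{Q}\otimes K$, where $\mu_I=\sum_{j\in I}\mu_j$.
An element of $K$ has no $A_2$-component only if it lies in
$\Z(\gamma_1+\gamma_2+\gamma_3)+\sum\Z\mu_j$. Therefore
\begin{equation}\label{glue}
\mu_I/2\in K\iff I=\emptyset\ \text{ or }\ I=\{1,\dots,6\}.
\end{equation}

\subsection{Two VOAs with the same Griess algebra}

Let $s^j\in V_{P^j}$ be the conformal vector $s(\Phi)$ of \cite[Section
2]{lyy1} for the root system $\Phi$ of type $E_7$. The construction of
\cite{lyy1} for the sublattice $\Z\mu_j\oplus P^j$ of $E^j$ gives a
copy $U^j\subset V_{E^j}$ of $U_{2A}$. It is fixed pointwise by
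$\theta$ and annihilated by $o(s^j)$. By \cite[Section 3.2]{lyy2},
\[
U^j\cong L(\tfrac12,0)\otimes L(\tfrac7{10},0)\oplus
L(\tfrac12,\tfrac12)\otimes L(\tfrac7{10},\tfrac32).
\]
The two summands belong to the two cosets of $\Z\mu_j\oplus P^j$. Their
second factors are the kernels of $o(s^j)$ on $V_{P^j}$ and on the
module attached to the nontrivial coset.

Let $\mathcal Y$ be the common kernel of $o(s^1),\dots,o(s^6)$ in
$V_N$. It is a VOA of central charge $8+6\cdot\frac7{10}=\frac{61}5$,
and
\[
\mathcal Y=\bigoplus_I\mathcal Y^I,\qquad
\mathcal Y^I=V_{K+\mu_I/2}\otimes C^I,\qquad
C^I=\bigotimes_{j\in I}L(\tfrac7{10},\tfrac32)\otimes
\bigotimes_{j\notin I}L(\tfrac7{10},0).
\]
Let $\psi$ be the automorphism of $V_N$ which acts on the part indexed
by $I$ as $-1$ if $1\in I$ and as $1$ otherwise. It commutes with
$\theta$, and both preserve each $\mathcal Y^I$. We define two fixed
point subalgebras
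\[
V=\mathcal Y^{\theta},\qquad V'=\mathcal Y^{\theta\psi}.
\]

\begin{theorem}\label{counter}
The VOAs $V$ and $V'$ are simple, unitary, of OZ type, and generated by
Ising vectors. Their Griess algebras are isomorphic, but
$\dim V_9\ne\dim V'_9$. In particular, $V$ and $V'$ are not isomorphic.
\end{theorem}

\begin{proof}
The VOA $V_N$ is unitary \cite{dlin}. The $s^j$ lie in its compact real
form, which is preserved by $\theta$ and $\psi$. So $\mathcal Y$, $V$
and $V'$ are unitary. Their weight $0$ subspaces are $\C\vac$, so they
are simple. Since $N$ has no roots, $\theta$ and $\theta\psi$ act as
$-1$ on $(V_N)_1$. Hence $V$ and $V'$ are of OZ type.

We shall use the automorphism
\[
\eta=\exp\bigl(\pi\sqrt{-1}\,\lambda(0)\bigr),\qquad
\lambda=\tfrac14(\mu_1-\rho_1),
\]
of $V_N$. It fixes $M(1)$ and $V_P$ pointwise and preserves each
$\mathcal Y^I$, and $\theta\eta\theta=\eta^{-1}$. The vector $\lambda$
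is orthogonal to $E^2$ and to $\gamma_1$. For $\beta\in E^1$, the
number $\la\lambda,\beta\ra$ lies in $\frac12\Z$, and it is an integer
exactly when $\beta\in\Z\mu_1+P^1$. Therefore $\eta^2=\psi$ on
$M(1)\otimes e^\beta$ for all $\beta\in E^1+E^2+\Z\gamma_1$. On the sum
of these spaces, $\eta$ maps the $\theta$-fixed vectors onto the
$\theta\psi$-fixed vectors.

\medskip
\emph{The Griess algebras.} By Lemma \ref{short}, the Griess algebra of
$V_N^\theta$ is $B_1+B_2$. Here $B_1$ is spanned by $M(1)^+_2$ and the
$x_\beta$ with $\beta\in S_1$, and $B_2$ is spanned by $M(1)^+_2$ and
the $x_\beta$ with $\beta\in S_2\cup S_3$. The same lemma shows that
$B_1$ and $B_2$ are subalgebras, and that $(e^\beta)_{(1)}e^{\beta'}=0$
for $\beta\in S_1$ and $\beta'\in S_2\cup S_3$.

Define $\varphi=\eta$ on $B_1$ and $\varphi=1$ on $B_2$. The two
definitions agree on $B_1\cap B_2=M(1)^+_2$. Since $\psi$ fixes
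$e^\beta$ for $\beta\in S_2\cup S_3$, the map $\varphi$ is a linear
isomorphism onto the Griess algebra of $V_N^{\theta\psi}$. It is
multiplicative on $B_1$ and on $B_2$. The remaining products
$x_\beta\cdot x_{\beta'}$ vanish, and so do the products of the images.
Hence $\varphi$ is an isomorphism of algebras. It fixes every $s^j$, so
it maps $V_2$ onto $V_2'$.

\medskip
\emph{Generation.} Let $G$ be the finite abelian group generated by
$\theta$ and the characters of $N/(K\oplus P)$. Then
$\mathcal Y^G=V_K^+\otimes C^\emptyset$. Since $\mathcal Y$ is simple,
each nonzero common eigenspace of $G$ is an irreducible
$\mathcal Y^G$-module \cite{dm}. Each $V\cap\mathcal Y^I$ is a common
eigenspace.

Let $Z$ be the subalgebra of $V$ generated by its Ising vectors. It
contains $V_K^+$, by Lemma \ref{generate} with
$S=\{\mu_j\}\cup\{\gamma_i\}$. It contains each $U^j$, by Theorem
\ref{LYY}. So $Z$ contains $\mathcal Y^G$ and a nonzero vector of each
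$\mathcal Y^{\{j\}}$. In a simple VOA, $Y(x,z)y\ne0$ for all nonzero
$x$ and $y$ \cite[Proposition 11.9]{dl}. Hence $Z$ meets every
$\mathcal Y^I$ nontrivially, and $Z=V$. The same proof applies to $V'$,
with $\eta U^1$ in place of $U^1$.

\medskip
\emph{The characters.} For every $k$,
\[
\dim V_k-\dim V'_k=\tfrac12\operatorname{tr}_{\mathcal Y_k}
(\theta-\theta\psi)=\sum_{I\ni1}\operatorname{tr}_{\mathcal Y^I_k}\theta.
\]
The joint eigenvalues on $\mathcal Y^I$ of the operators $h(0)$,
$h\in\C\otimes K$, lie in $K+\mu_I/2$, and $\theta$ changes their sign.
Only the eigenvalue $0$ contributes to the trace. By \eqref{glue}, it
occurs only for $I=\{1,\dots,6\}$ among the sets containing $1$. The
corresponding eigenspace is the tensor product of the Heisenberg VOA of
$K$ with $L(\frac7{10},\frac32)^{\otimes6}$. Its lowest weight is $9$,
and its subspace of that weight is $1$-dimensional. Thus
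$\dim V_9-\dim V'_9=\pm1$.
\end{proof}

\begin{remark}\label{five}
By Theorem \ref{main}, an isomorphism between the Griess algebras
generated by two pairs of Ising vectors, matching the generators,
extends to the VOAs they generate. This fails for five vectors. Let $L$
be the lattice of rank $4$ spanned by $\beta_1,\dots,\beta_5$, where
$\la\beta_i,\beta_i\ra=4$ and $\la\beta_i,\beta_j\ra=-1$ for $i\ne j$,
so that $\sum\beta_i=0$. Its only nonzero vectors of norm at most $4$
are the $\pm\beta_i$. As $x_{\beta_i}\cdot x_{\beta_j}=0$ for $i\ne j$,
changing the sign of $x_{\beta_5}$ alone is an automorphism of the
Griess algebra of $V_L^+$. It fixes
$\omega^+_{\beta_1},\dots,\omega^+_{\beta_4}$ and sends
$\omega^+_{\beta_5}$ to $\omega^-_{\beta_5}$. For $i\ne j$, the
involution associated with $\omega^+_{\beta_j}$ fixes
$\beta_i(-1)^2\vac$ and negates $x_{\beta_i}$, so it interchanges
$\omega^+_{\beta_i}$ and $\omega^-_{\beta_i}$. By Lemma \ref{generate},
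the first four vectors already generate $V_L^+$. Hence the automorphism
does not extend. The cases of three and four Ising vectors remain open.
\end{remark}

\end{document}
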